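\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathcal P}
\newcommand{\q}{\mathcal Q}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\ddk}{\dot\Delta_k}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wL}{\widetilde L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sV}{\mathsf V}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Global well-posedness of the $n$-dimensional compressible
Oldroyd-B model without damping: a proof by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
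Zhai and Chen proved that the compressible Oldroyd-B model without damping is
globally well posed in $\R^n$, $n\ge2$, for small data in critical Besov spaces.
We give a short and complete proof of their theorem. In Lagrangian coordinates,
with the Piola stress as an unknown, each nonlinear term is a small coefficient
times a factor that is integrable in time. One constant-coefficient estimate and
the contraction principle then give existence, uniqueness and the global bounds.
No commutator estimate, effective velocity or separate local theory is needed.
The same estimates yield the time decay rates of Zhai and Chen, now for a general
pressure law.
\end{abstract}

\section{Introduction and the main results}

The Oldroyd-B model \cite{Oldroyd} describes a viscous fluid that carries an
elastic stress. We study its compressible version, with no damping term in the
stress equation:
\begin{equation}\label{sys}
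\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-(\Delta u+\nabla\dv u)+\nabla P(\rho)=\dv\tau,\\
&\partial_t\tau+u\cdot\nabla\tau+g(\tau,\nabla u)=D(u),
\qquad x\in\R^n,\quad t>0.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho=1+a$, the velocity $u$ and the symmetric
stress $\tau$, with initial values $(1+a_0,u_0,\tau_0)$. The pressure $P$ is
smooth and $P'(1)=1$. The matrices $D(u)$ and $\Omega(u)$ are the symmetric and
skew-symmetric parts of $\nabla u=(\partial_ju_i)_{ij}$, and
\[
g(\tau,\nabla u)=\tau\Omega(u)-\Omega(u)\tau-b\big(D(u)\tau+\tau D(u)\big),
\qquad b\in[-1,1].
\]

When the stress is damped, global small solutions go back to Guillop\'e and Saut
\cite{GS} and Chemin and Masmoudi \cite{CM} in the incompressible case. For the
compressible case in critical spaces, see Zi \cite{Zi}. The damping was removed
from the incompressible model by Zhu \cite{Zhu} and, at critical regularity, by
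Chen and Hao \cite{CH}. Compressible models based on the deformation tensor were
treated by Hu and Wang \cite{HW}, by Qian and Zhang \cite{QZ} and, without
structural constraints on the data, by Pan, Xu and Zhu \cite{PXZ}.

System \eqref{sys} itself was solved by Zhai and Chen \cite{ZC}. They observed
that, although neither $a$ nor $\tau$ is dissipated, the combination
\[
v=\nabla\varphi(a)-\dv\tau,\qquad \varphi(a)=P(1+a)-P(1),
\]
is. Their proof consists of Eulerian a priori estimates. It treats low and high
frequencies by different arguments, uses commutator estimates and the effective
velocity of \cite{Haspot}, and needs an extra paraproduct analysis when $n=2$.
Local existence and uniqueness are taken there as standard. The later works
\cite{ZLLZ,CFLW} on related undiffused stress models are also based on Eulerian
estimates. Our purpose is to replace this scheme, local theory included, by a
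single fixed point argument.

Let $(\ddj)_{j\in\mathbb Z}$ be the homogeneous dyadic blocks. Fix any integer
$j_0$ and put $f^\ell=\sum_{j\le j_0}\ddj f$ and $f^h=f-f^\ell$. Let
$\La=\sqrt{-\Delta}$, $\q=\nabla\Delta^{-1}\dv$ and $\p=I-\q$. The function spaces
are recalled in Section~\ref{prelim}. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{ZC}}]\label{main}
Let $n\ge2$. There are constants $c_0,C>0$ such that, if
\[
\ep:=\|(a_0^\ell,u_0,\tau_0^\ell)\|_{\dot B^{\frac n2-1}_{2,1}}
+\|(a_0^h,\tau_0^h)\|_{\dot B^{\frac n2}_{2,1}}\le c_0,
\]
then \eqref{sys} has a global solution with
\begin{equation}\label{class}
(a^\ell,u,\tau^\ell)\in C_b([0,T);\dot B^{\frac n2-1}_{2,1}),\quad
(a^h,\tau^h)\in C_b([0,T);\dot B^{\frac n2}_{2,1}),\quad
u\in L^1(0,T;\dot B^{\frac n2+1}_{2,1})
\end{equation}
for every $0<T\le\infty$. It is the only solution on $[0,T)$ in this class, and
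\begin{multline}\label{bound}
\|(a^\ell,u,\tau^\ell)\|_{\wL^\infty_T(\dot B^{\frac n2-1}_{2,1})}
+\|(a^h,\tau^h)\|_{\wL^\infty_T(\dot B^{\frac n2}_{2,1})}
+\|u\|_{L^1_T(\dot B^{\frac n2+1}_{2,1})}\\
+\|(\La^{-1}v)^\ell\|_{L^1_T(\dot B^{\frac n2+1}_{2,1})}
+\|(\La^{-1}v)^h\|_{L^1_T(\dot B^{\frac n2}_{2,1})}\le C\ep .
\end{multline}
Since $\p v=-\p\dv\tau$, the bound also holds with $\p\dv\tau$ in place of $v$.
\end{theorem}

\begin{remark}
In \cite{ZC} the mass equation is written for $\varphi(a)$. The two forms are
equivalent, because $a$ is small and $\varphi'(0)=1$.
\end{remark}

The second result of \cite{ZC} concerns time decay when $P$ is linear. It follows
quickly from our construction, and the linearity of $P$ is not needed.

\begin{theorem}\label{decay}
In the setting of Theorem~\ref{main}, suppose also that
$(a_0,u_0,\tau_0)\in\dot B^\sigma_{2,1}$ for some $-\frac n2<\sigma<\frac n2-1$.
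Then, for $2\le q\le\infty$ and $\frac nq-\frac n2+\sigma<\alpha\le\frac nq-1$,
\[
\|\La^\alpha(u,\La^{-1}v)(t)\|_{L^q}
\le C(1+t)^{-\frac n2(\frac12-\frac1q)-\frac{\alpha-\sigma}2},
\]
where $C$ may depend on the data and on the exponents.
\end{theorem}

Several ingredients come from earlier work. Lagrangian contraction arguments at
critical regularity are due to Danchin and Mucha \cite{DM} and, for compressible
fluids and locally in time, to Danchin \cite{D14}. Results similar to
Lemma~\ref{change} appear in those papers. Global Lagrangian arguments for the
compressible Navier--Stokes equations are given in \cite{DT} for bounded domains
and in \cite{D26} for the real line. The displacement is a familiar unknown in
viscoelasticity (see e.g.\ \cite{Ishigaki}), and a Lagrangian form of the
Oldroyd-B law is discussed in \cite{LR}. The functional in Lemma~\ref{linear} is
of the type introduced in \cite{D00}, and the interpolation argument for decay
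follows \cite{GW,XX}. What we add is a choice of unknowns and norms for which the
contraction closes on all of $\R_+\times\R^n$, although the density and the stress
do not decay.

Section~\ref{idea} explains this choice, and Section~\ref{prelim} collects the
tools. Theorems~\ref{main} and~\ref{decay} are proved in Sections~\ref{proof1}
and~\ref{proof2}.

\section{The idea of the proofs}\label{idea}

The transport terms in \eqref{sys} lose a derivative, which obstructs a
contraction argument. They disappear in Lagrangian coordinates. Let $U$ be the
Lagrangian velocity, and let $Z$ collect the displacement gradient, the density
perturbation and the stress. The system becomes
\[
\partial_tZ=\sA(Z)\nabla U,\qquad
(1+a_0)\partial_tU=\dv\big(\sV(Z)\nabla U+\Sigma(Z)\big),
\]
where $\Sigma(Z)$ is the Piola stress produced by $\tau$ and the pressure.

Since $Z$ need not decay, linearizing $\Sigma(Z)$ would leave a quadratic error
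that is not integrable in time. We therefore keep $\Sigma(Z)$ whole and
differentiate it:
\[
\partial_t\Sigma(Z)=\Sigma'(Z)\sA(Z)\nabla U .
\]
The pair $(U,\dv\Sigma(Z))$ then solves a strongly damped wave system, and every
error term has a factor $\nabla U$ or $\partial_tU$. Both factors are integrable
in time.

It remains to keep $Z$ small. The linear part of $Z$ is given by
$\int_0^t\nabla U$, and a bound for this integral is obtained by integrating the
linear equation for $\dv\Sigma(Z)$ in time.

\section{Preliminaries}\label{prelim}

From now on $s=n/2$, and $\|\cdot\|$ is the $L^2$ norm. We write
$B^r=\dot B^r_{2,1}$ and
\[
\|f\|_{B^r}=\sum_j2^{jr}\|\ddj f\|,\qquad
\|f\|_{\wL^\infty_T(B^r)}=\sum_j2^{jr}\sup_{0\le t<T}\|\ddj f(t)\| .
\]
As in \cite{BCD}, elements of $B^r$ satisfy $\|\dot S_jf\|_{L^\infty}\to0$ as
$j\to-\infty$, so $B^r$ is a Banach space for $r\le s$. For $r\le s-1$ put
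\[
E^r=B^r\cap B^{r+1},\qquad F^r=B^r+B^{r+1},\qquad E=E^{s-1},\qquad F=F^{s-1}.
\]
The norms of $E^r$ and $F^r$ are equivalent to the dyadic sums with weights
$2^{jr}(1+2^j)$ and $2^{jr}\min(1,2^j)$, respectively. In particular,
\begin{equation}\label{hybrid}
\|f\|_E\simeq\|f^\ell\|_{B^{s-1}}+\|f^h\|_{B^s},\qquad
\|f\|_F\simeq\|f^\ell\|_{B^s}+\|f^h\|_{B^{s-1}},
\end{equation}
and likewise for the $\wL^\infty_T$ norms. The letter $\delta$ denotes a small
positive constant that depends only on $n$, $P$ and $b$.

We use the following textbook facts.

\begin{lemma}[{\cite[Chapter 2]{BCD}}]\label{facts}
\begin{enumerate}
\item[(i)] $B^{s-n/q}\hookrightarrow L^q$ for $2\le q\le\infty$, and
$B^s\hookrightarrow C_0(\R^n)$. Closed balls of $B^s$ are sequentially closed in
$\mathcal S'$.
\item[(ii)] If $r_1,r_2\le s$ and $r_1+r_2>0$, then
$\|fw\|_{B^{r_1+r_2-s}}\lesssim\|f\|_{B^{r_1}}\|w\|_{B^{r_2}}$.
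\item[(iii)] If $\psi$ is smooth near $0\in\R$ and $\|f\|_{B^s}$ is small, then
$\|\psi(f)-\psi(0)\|_{B^s}\lesssim\|f\|_{B^s}$.
\end{enumerate}
\end{lemma}

By (ii), multiplication by an element of $B^s$ is bounded on $B^r$ for
$-s<r\le s$, and hence on $E$ and $F$. Also by (ii), for $-s<r\le s-1$,
\begin{equation}\label{prod}
\|fw\|_{E^r}\lesssim\|f\|_{E^r}\|w\|_{B^s},\qquad
\|fw\|_{B^r}\lesssim\|f\|_{E^r}\|w\|_F .
\end{equation}
For the second bound use $B^r\cdot B^s\subset B^r$ and
$B^{r+1}\cdot B^{s-1}\subset B^r$.

Call a function $\Psi(Z)$, $Z\in\R^N$, \emph{admissible} if it is a polynomial in
$Z$ and in finitely many functions $\psi(p(Z))$, where $p$ is a polynomial and
$\psi$ is smooth near $p(0)$. By (ii) and (iii),
$\|\Psi(Z)-\Psi(0)\|_{B^s}\lesssim\|Z\|_{B^s}$ for small $Z$. The derivatives of
$\Psi$ are admissible too. Thus the formula
$\Psi(Z)-\Psi(\tilde Z)=\int_0^1\Psi'(\tilde Z+\theta(Z-\tilde Z))(Z-\tilde Z)\,d\theta$
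gives
\begin{equation}\label{lip}
\|\Psi(Z)-\Psi(\tilde Z)\|_{B^r}\lesssim\|Z-\tilde Z\|_{B^r}
\qquad\text{if }\ \|Z\|_{B^s},\|\tilde Z\|_{B^s}\le\delta,\quad -s<r\le s .
\end{equation}

The next lemma lets us pass between Eulerian and Lagrangian variables.

\begin{lemma}\label{change}
Let $X:\R^n\to\R^n$ be a $C^1$ map with $\nabla X=I+M$ and
$\|M\|_{B^s}\le\delta$. Then $X$ is a diffeomorphism. For $-s<r<s+1$ there are
$C,\eta>0$, independent of $X$, such that the operators
$K^{\pm1}f=f\circ X^{\pm1}$ satisfy
\begin{equation}\label{schur}
2^{jr}\|\ddj K^{\pm1}f\|\le C\sum_k2^{-\eta|j-k|}\,2^{kr}\|\ddk f\|,
\qquad f\in F .
\end{equation}
If $-s-1<r<s$, the same bound holds for the adjoint $K^*f=K^{-1}(f/J)$, where
$J=\det\nabla X$.
\end{lemma}

\begin{proof}
The map $X-\mathrm{Id}$ is a contraction, so $X$ is a bi-Lipschitz
diffeomorphism. Put $H=(I+M)^{-1}$. Then $H-I$ and $J^{\pm1}-1$ are bounded in
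$B^s$ by \eqref{lip}.

Say that an operator $\mathcal K$ on $L^2$ has property $(\mathrm P_r)$ if
$\|\ddj\mathcal K\ddk\|_{L^2\to L^2}\lesssim2^{r(k-j)}$ for all $j,k$. Three facts
are immediate.
\begin{enumerate}
\item[(a)] If $\mathcal K$ is bounded for the $B^r$ norm, it has $(\mathrm P_r)$.
\item[(b)] If $\mathcal K$ has $(\mathrm P_{r_0})$ and $(\mathrm P_{r_1})$ with
$r_0<r<r_1$, it satisfies \eqref{schur} on $L^2$ with $\eta=\min(r-r_0,r_1-r)$.
It is then bounded for the $B^r$ norm.
\item[(c)] $\mathcal K$ has $(\mathrm P_r)$ if and only if $\mathcal K^*$ has
$(\mathrm P_{-r})$.
\end{enumerate}
The operators $K^{\pm1}$ are bounded on $L^2$ and, for $f\in H^1$,
\[
\nabla Kf=(K\nabla f)(I+M),\qquad \nabla K^{-1}f=K^{-1}(\nabla f\,H).
\]
Hence they have $(\mathrm P_0)$ and $(\mathrm P_1)$, and they are bounded for the
$B^r$ norm if $0<r<1$. The same identities carry boundedness from $r$ to $r+1$
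whenever $0<r\le s$. So it holds for all non-integer $r\in(0,s+1)$.

The adjoints $K^*=K^{-1}J^{-1}$ and $(K^{-1})^*=JK$ are therefore bounded for all
non-integer $r\in(0,s)$. By (a) and (c), $K^{\pm1}$ has $(\mathrm P_r)$ for
non-integer $r\in(-s,s+1)$, and $K^*$ has $(\mathrm P_r)$ for non-integer
$r\in(-s-1,s)$. Now apply (b). The bounds extend to $f\in F$, because
$\sum_k\ddk f$ converges to $f$ in $L^n+C_0$, where the three operators are
continuous.
\end{proof}

Summing \eqref{schur} shows that $K^{\pm1}$ and $J^{-1}$, hence also $K^*$, are
bounded on $B^{s-1}$, $B^s$, $E$ and $F$. Suppose now that $X=X(t)$ depends
continuously on $t$ for uniform convergence, and let $r\in\{s-1,s\}$. Taking the
supremum in $t$ in \eqref{schur} shows that $K^{\pm1}$ is bounded on
$\wL^\infty_T(B^r)$. For $f\in L^2$ the map $t\mapsto K^{\pm1}f$ is continuous in
$L^2$, by density of $C_c$. Applying this to each block and using dominated
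convergence, we see that $K^{\pm1}$ preserves $C([0,T);B^r)$.

\section{The proof of Theorem \ref{main}}\label{proof1}

We write the system in Lagrangian coordinates, estimate its linear part, solve it
by contraction, and return to Eulerian coordinates.

\subsection{The system in Lagrangian coordinates}\label{lagr}

Let $X(t,y)$ be the flow of $u$, and put
\begin{gather*}
(\bar a,U,\bar\tau)=(a,u,\tau)\circ X,\qquad M=\nabla X-I,\qquad
J=\det(I+M),\\
H=(I+M)^{-1},\qquad L=(\nabla u)\circ X=\nabla U\,H .
\end{gather*}
The definition of $X$ and the two transport equations in \eqref{sys} give
\begin{equation}\label{ode}
\partial_tM=\nabla U,\qquad
\partial_t\bar a=-(1+\bar a)\tr L,\qquad
\partial_t\bar\tau=\tfrac12(L+L^T)-g(\bar\tau,L).
\end{equation}
Since $\partial_tJ=J\tr L$, it follows that $J(1+\bar a)=1+a_0$. For a matrix
field $S$, changing variables in $\int S:\nabla\phi\,dx$ gives Piola's identity
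\begin{equation}\label{piola}
J\,(\dv S)\circ X=\dv\big(J\,(S\circ X)H^T\big).
\end{equation}
Also $\Delta u+\nabla\dv u=\dv(\nabla u+\nabla u^T)$. With
$Z=(M,\bar a,\bar\tau)$ and $Z_0=(0,a_0,\tau_0)$, system \eqref{sys} thus becomes
\begin{equation}\label{lag}
\partial_tZ=\sA(Z)\nabla U,\qquad
(1+a_0)\partial_tU=\dv\big(\sV(Z)\nabla U+\Sigma(Z)\big),\qquad
(Z,U)|_{t=0}=(Z_0,u_0).
\end{equation}
Here the linear map $\sA(Z)$ is read off from \eqref{ode}, and
\[
\sV(Z)\nabla U=J(L+L^T)H^T,\qquad
\Sigma(Z)=J\big(\bar\tau-\varphi(\bar a)I\big)H^T .
\]
Conversely, if $(Z,U)$ solves \eqref{lag} and $X=y+\int_0^tU$ is a
diffeomorphism, then $(\bar a,U,\bar\tau)\circ X^{-1}$ solves \eqref{sys}.

These computations are valid in both directions for the solutions considered
below. Indeed, locally in time each of $a,u,\tau$ (or $\bar a,U,\bar\tau$) lies in
$C_t(L^n)$, has its gradient in $L^2_t(L^n)$ and has its time derivative in
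$L^1_t(L^n)$, while the velocity lies in $L^2_t(L^\infty)$. This follows from
$B^{s-1}\subset L^n$, the interpolation
$L^\infty_t(B^{s-1})\cap L^1_t(B^{s+1})\subset L^2_t(B^s)$ and the equations. The
chain rule is then justified by mollifying in space.

Put $\sC(Z)=\Sigma'(Z)\sA(Z)$, so that $\partial_t\Sigma(Z)=\sC(Z)\nabla U$. The
entries of $\sA,\sV,\sC,\Sigma$ are admissible, and $\Sigma(0)=0$. Write
$\sA(Z)=\sA_0+\sA_1(Z)$ with $\sA_0=\sA(0)$, and similarly for $\sV$ and $\sC$.
Since $\Sigma'(0)Z=\bar\tau-\bar aI$, for any matrix $G$ we have
\[
\sV_0G=G+G^T,\qquad \sC_0G=\tfrac12(G+G^T)+(\tr G)I .
\]
Hence $\dv(\sV_0\nabla U)=\Delta(\p+2\q)U$ and
$\dv(\sC_0\nabla U)=\Delta(\frac12\p+2\q)U$. So $U$ and
\begin{equation}\label{z}
z:=\La^{-1}\dv\Sigma(Z)=-\La^{-1}(J\,v\circ X)
\end{equation}
satisfy
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_tU+\La^2(\p+2\q)U-\La z=f_1,\\
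&\partial_tz+\La(\tfrac12\p+2\q)U=f_2,
\end{aligned}\right.
\qquad (U,z)|_{t=0}=(u_0,z_0),
\end{equation}
with $z_0=\La^{-1}\dv\Sigma(Z_0)$, and $\partial_tZ=\sA_0\nabla U+f_3$. The source
terms are
\begin{equation}\label{source}
f_1=\dv\big(\sV_1(Z)G\big)-a_0W,\qquad
f_2=\La^{-1}\dv\big(\sC_1(Z)G\big),\qquad
f_3=\sA_1(Z)G,
\end{equation}
evaluated at $G=\nabla U$ and $W=\partial_tU$.

\subsection{The linear estimate}

\begin{lemma}\label{linear}
Let $r\le s-1$ and $0<T\le\infty$. For any data and source terms for which the
right-hand side below is finite, \eqref{lin} has a unique solution
$(U,z)\in C([0,T);B^r\times E^r)$. With a constant independent of $T$,
\begin{multline}\label{linest}
\|U\|_{\wL^\infty_T(B^r)}
+\Big\|\Big(z,\int_0^t\nabla U\Big)\Big\|_{\wL^\infty_T(E^r)}
+\|\nabla U\|_{L^1_T(B^{r+1})}+\|(\La z,\partial_tU)\|_{L^1_T(F^r)}\\
\lesssim\|u_0\|_{B^r}+\|z_0\|_{E^r}+\|f_1\|_{L^1_T(B^r)}+\|f_2\|_{L^1_T(E^r)} .
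\end{multline}
\end{lemma}

\begin{proof}
Apply $\ddj\p$ or $\ddj\q$ to \eqref{lin}, and mark the result by a subscript $j$:
\begin{equation}\label{block}
U_j'+\lambda\La^2U_j-\La z_j=f_{1,j},\qquad z_j'+\mu\La U_j=f_{2,j},
\end{equation}
where $(\lambda,\mu)=(1,\frac12)$ or $(2,2)$. On functions with spectrum in an
annulus this is a linear differential equation with bounded coefficients, so it
has a unique solution. Set
\[
N_j^2=\|U_j\|^2+\Big\|U_j-\frac\lambda\mu\La z_j\Big\|^2+\frac2\mu\|z_j\|^2,
\qquad n_j=\|f_{1,j}\|+(1+2^j)\|f_{2,j}\| .
\]
Then $N_j\simeq\|U_j\|+(1+2^j)\|z_j\|$. We have
$(U_j-\frac\lambda\mu\La z_j)'=\La z_j+f_{1,j}-\frac\lambda\mu\La f_{2,j}$. When we
differentiate $\frac12N_j^2$, its three terms therefore contribute the product
$(\La z_j,U_j)_{L^2}$ with coefficients $1$, $1$ and $-2$. These cancel, and
\[
\frac12(N_j^2)'+\lambda\|\La U_j\|^2+\frac\lambda\mu\|\La z_j\|^2\lesssim n_jN_j .
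\]
The dissipative terms are at least $c\min(1,4^j)N_j^2$. Hence
\[
\sup_{t<T}N_j+\min(1,4^j)\int_0^TN_j\lesssim R_j:=N_j(0)+\int_0^Tn_j .
\]
In particular $\min(1,2^j)\int_0^T\|\La z_j\|\lesssim R_j$.

Next, $4^j\int_0^T\|U_j\|\lesssim R_j$. For $j\le0$ this is contained in the last
display. For $j>0$ it follows from the first equation of \eqref{block}, which is
a heat equation whose source $\La z_j+f_{1,j}$ has $L^1_T(L^2)$ norm $O(R_j)$.
The same equation now gives $\min(1,2^j)\int_0^T\|U_j'\|\lesssim R_j$.

Finally, the second equation of \eqref{block} gives
\[
\mu\La\int_0^tU_j=z_j(0)-z_j(t)+\int_0^tf_{2,j},
\qquad\text{so}\qquad
(1+2^j)\sup_{t<T}\Big\|\int_0^t\nabla U_j\Big\|\lesssim R_j .
\]
Multiply these bounds by $2^{jr}$ and sum over $j$. This proves \eqref{linest}.
It also shows that the series of blocks converges uniformly in time to a
continuous solution.
\end{proof}

\subsection{The contraction}\label{contr}

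For $0<T\le\infty$ consider the Banach space of triples
\[
\omega=(Z,G,W)\in\mathcal X_T:=C_b([0,T);E)\times L^1_T(B^s)\times L^1_T(F),
\]
and let $\mathcal B_T$ be its closed ball of radius $\delta$. Given
$\omega\in\mathcal B_T$, define $f_1,f_2,f_3$ by \eqref{source}, let $(U,z)$ solve
\eqref{lin}, and set
\[
\Phi(\omega)=\Big(Z_0+\sA_0\int_0^t\nabla U+\int_0^tf_3,\ \ \nabla U,\ \
\partial_tU\Big).
\]

\begin{proposition}\label{fixed}
There is $c_1>0$, independent of $T$, such that for $\ep\le c_1$ the map $\Phi$ is
a contraction of $\mathcal B_T$ with ratio $\frac12$. Its fixed point has the form
$(Z,\nabla U,\partial_tU)$, where $(Z,U)$ solves \eqref{lag} and, with $z$ given
by \eqref{z},
\begin{equation}\label{lagbound}
\|Z\|_{\wL^\infty_T(E)}+\|U\|_{\wL^\infty_T(B^{s-1})}+\|\nabla U\|_{L^1_T(B^s)}
+\|(\La z,\partial_tU)\|_{L^1_T(F)}\le C\ep .
\end{equation}
\end{proposition}

\begin{proof}
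By \eqref{hybrid} and \eqref{lip}, $\|Z_0\|_E+\|z_0\|_E\lesssim\ep$. By
\eqref{prod} and \eqref{lip}, at each time and for $-s<r\le s-1$,
\begin{equation}\label{nonlin}
\|f_1\|_{B^r}+\|(f_2,f_3)\|_{E^r}
\lesssim\|Z\|_{E^r}\|G\|_{B^s}+\|a_0\|_{E^r}\|W\|_F .
\end{equation}
For two triples $\omega,\tilde\omega\in\mathcal B_T$, the same inequalities give
\begin{multline*}
\|f_1-\tilde f_1\|_{B^{s-1}}+\|(f_2-\tilde f_2,f_3-\tilde f_3)\|_E\\
\lesssim\|Z-\tilde Z\|_E\|G\|_{B^s}+\|\tilde Z\|_E\|G-\tilde G\|_{B^s}
+\ep\|W-\tilde W\|_F .
\end{multline*}
Integrate in time and apply Lemma~\ref{linear} with $r=s-1$. We obtain
\[
\|\Phi(0)\|_{\mathcal X_T}\le C_1\ep,\qquad
\|\Phi(\omega)-\Phi(\tilde\omega)\|_{\mathcal X_T}
\le C_1(\delta+\ep)\|\omega-\tilde\omega\|_{\mathcal X_T}.
\]
Choose $\delta$ and then $c_1$ so that $C_1(\delta+c_1)\le\frac12$ and
$C_1c_1\le\frac\delta2$. Then $\Phi$ is a contraction of $\mathcal B_T$, and its
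fixed point has norm at most $2C_1\ep$. Using \eqref{nonlin} and \eqref{linest}
once more gives \eqref{lagbound}, with $z$ the solution of \eqref{lin}.

At the fixed point, $G=\nabla U$, $W=\partial_tU$ and
$\partial_tZ=\sA(Z)\nabla U$. The functions $z$ and $\La^{-1}\dv\Sigma(Z)$ have the
same initial value and the same time derivative $\La^{-1}\dv(\sC(Z)\nabla U)$, so
they are equal. The first equation of \eqref{lin} is then the momentum equation
in \eqref{lag}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

\emph{Existence and the bound \eqref{bound}.}
Take the solution of Proposition~\ref{fixed} with $T=\infty$, and put
$X=y+\int_0^tU$. Then $\nabla X=I+M$ by \eqref{ode}, so Lemma~\ref{change} applies
at every time. Moreover $X(t)$ is continuous in $t$ for uniform convergence,
since $U\in L^2_t(B^s)$. By Subsection~\ref{lagr},
\[
(a,u,\tau):=K^{-1}(\bar a,U,\bar\tau)
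\]
solves \eqref{sys}. The stress stays symmetric, because by \eqref{ode} its
skew-symmetric part solves a homogeneous linear differential equation. We also
have
\begin{equation}\label{back}
\nabla u=K^{-1}(\nabla U\,H),\qquad v=-K^*\La z .
\end{equation}
By \eqref{lagbound} and the consequences of Lemma~\ref{change}, the triple
$(a,u,\tau)$ is continuous in time with values in $E\times B^{s-1}\times E$, and
\[
\|(a,\tau)\|_{\wL^\infty_T(E)}+\|u\|_{\wL^\infty_T(B^{s-1})}
+\|\nabla u\|_{L^1_T(B^s)}+\|v\|_{L^1_T(F)}\le C\ep .
\]
In view of \eqref{hybrid}, this is \eqref{class} and \eqref{bound}.

\medskip\noindent\emph{Uniqueness.}
Let $(a,u,\tau)$ be any solution in the class \eqref{class} whose data have size
$\ep\le c_1$. Its flow $X$ is $C^1$ in $y$. On bounded time intervals it is the
uniform limit of the Picard iterates $X^0=y$,
$X^{m+1}=y+\int_0^tu\circ X^m$. The matrices $M^m=\nabla X^m-I$ satisfy
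\[
M^{m+1}=\int_0^t(\nabla u\circ X^m)(I+M^m).
\]
If $\|M^m\|_{B^s}\le\delta$ on $[0,T]$, then Lemma~\ref{change} gives
$\|M^{m+1}\|_{B^s}\le C\|\nabla u\|_{L^1_T(B^s)}$ there. This is at most $\delta$
when $T$ is small. By induction and Lemma~\ref{facts}(i),
$\|M\|_{B^s}\le\delta$ on $[0,T]$.

Lemma~\ref{change} now applies to $X$. It shows that $(\bar a,\bar\tau)$ is
continuous in $E$, that $U$ is continuous in $B^{s-1}$, and that
$\nabla U=(K\nabla u)(I+M)\in L^1_T(E)$. Hence $M=\int_0^t\nabla U$ is continuous
in $E$. For small $T$ the pair $(Z,U)$ solves \eqref{lag}, and the momentum
equation gives $\partial_tU\in L^1_T(B^{s-1})\subset L^1_T(F)$.

Thus $\omega=(Z,\nabla U,\partial_tU)$ belongs to $\mathcal X_T$. As $T\to0$ its
norm tends to $\|Z_0\|_E\le\|\Phi(0)\|_{\mathcal X_T}\le\delta/2$. So
$\omega\in\mathcal B_T$ for small $T$, and $\Phi(\omega)=\omega$ by
Subsection~\ref{lagr}. The fixed point is unique, and it determines $U$, $X$ and
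$(a,u,\tau)$. Any two solutions with the same data of size at most $c_1$ therefore
agree for a short time.

Finally, choose $c_0\le c_1$ with $Cc_0\le c_1$, where $C$ is the constant in
\eqref{bound}. The global solution then has size at most $c_1$ at every time. The
set of $t$ such that another solution agrees with it on $[0,t]$ is closed by
continuity. It is open by the short-time result, applied from time $t$. This
proves Theorem~\ref{main}. \qed

\section{The proof of Theorem \ref{decay}}\label{proof2}

We keep the notation of Section~\ref{proof1}, with $T=\infty$. Constants may now
depend on $\sigma$ and on the data.

\medskip\noindent\emph{Step 1: a uniform bound in $B^\sigma$.}
We have $Z_0\in B^\sigma\cap B^s\subset E^\sigma$, and $z_0\in E^\sigma$ by
\eqref{lip}. Let $(Z^m,G^m,W^m)=\Phi^m(0)$. The function
$\Theta(t)=\sum_m\|(G^{m+1}-G^m)(t)\|_{B^s}$ is integrable, because $\Phi$ is a
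contraction, and it dominates each $\|G^m(t)\|_{B^s}$. Also
$\|W^m\|_{L^1(F)}\le\delta$. So \eqref{linest} and \eqref{nonlin} with $r=\sigma$
give
\[
\|Z^{m+1}(t)\|_{E^\sigma}\le C_2+C_2\int_0^t\Theta\,\|Z^m\|_{E^\sigma}.
\]
By induction, $\|Z^m(t)\|_{E^\sigma}\le C_2\exp(C_2\int_0^t\Theta)$. By Fatou's
lemma, $Z$ is bounded in $E^\sigma$. The same two estimates, applied at the fixed
point, then give
\begin{equation}\label{low}
\sup_{t\ge0}\|(U,z)(t)\|_{B^\sigma}\le C .
\end{equation}

\medskip\noindent\emph{Step 2: decay of the critical norm.}
Put
\[
\mathcal E=\|U\|_{B^{s-1}}+\|z\|_E,\qquad
\mathcal D=\|\nabla U\|_{B^s}+\|(\La z,\partial_tU)\|_F,\qquad
\kappa=\tfrac12(s-1-\sigma).
\]
By \eqref{nonlin} and \eqref{lagbound},
$\|f_1\|_{B^{s-1}}+\|f_2\|_E\lesssim\ep\mathcal D$. Apply Lemma~\ref{linear} with
$r=s-1$, starting from time $t$. If $c_0$ is small enough, independently of
$\sigma$, the source terms can be absorbed, and
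\begin{equation}\label{mono}
\sup_{t'\ge t}\mathcal E(t')+\int_t^\infty\mathcal D\le C\mathcal E(t).
\end{equation}
Interpolating between $B^\sigma$ and $B^{s+1}$ and using \eqref{low}, we bound the
part $j\le0$ of $\mathcal E$ by $C\mathcal D^{\kappa/(\kappa+1)}$. The part $j>0$
is at most $C\min(1,\mathcal D)$. Hence $\mathcal E^{1+1/\kappa}\le C\mathcal D$,
and \eqref{mono} yields
\[
t\,\mathcal E(2t)^{1+1/\kappa}\le C\int_t^{2t}\mathcal E^{1+1/\kappa}
\le C\mathcal E(t).
\]
The numbers $e_k=2^{k\kappa}\mathcal E(2^k)$, $k\ge0$, thus satisfy
$e_{k+1}^{1+1/\kappa}\le Ce_k$, so they are bounded. Together with \eqref{mono},
this gives $\mathcal E(t)\le C(1+t)^{-\kappa}$.

\medskip\noindent\emph{Step 3: conclusion.}
Let $\gamma=\alpha+s-n/q$, so that $\sigma<\gamma\le s-1$. Recall that
$u=K^{-1}U$ and $v=-K^*\La z$. Apply Lemma~\ref{change} to $K^{-1}$ with
$r=\gamma$ and to $K^*$ with $r=\gamma-1$. Then interpolate between \eqref{low} and
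Step~2. With Lemma~\ref{facts}(i), we obtain
\[
\|\La^\alpha(u,\La^{-1}v)\|_{L^q}\lesssim\|u\|_{B^\gamma}+\|v\|_{B^{\gamma-1}}
\lesssim\|(U,z)\|_{B^\gamma}\lesssim(1+t)^{-\frac{\gamma-\sigma}2}.
\]
This is the rate stated in Theorem~\ref{decay}. \qed

\end{document}
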